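# First-Order Exact Inference After Ranking under Arbitrary Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how much must be subtracted from the estimates of top-ranked populations to obtain valid lower confidence bounds. In a normal location model with an arbitrary, possibly singular, covariance matrix, we show that the answer can be read from the data. The key statistic is $(s^2+W^2)/(2s)$, where $W$ is the Gaussian width of the set of populations within $s$ standard errors of being selected. From it we build a confidence band that is valid in finite samples, at every mean vector and after any selection rule. For a fixed number of winners, its critical value exceeds their largest realized error $T$ by at most order $\sqrt T\log T$, except on a set of sample sizes of small logarithmic measure. At every sample size, it matches to first order an oracle who knows the means and has slightly fewer observations. No constant depends on the number of populations, their means or their correlations. We also prove that the exceptional sample sizes cannot be removed, and that no such result holds for upper bounds or for general outcomes distinct from the ranking variable.

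## 1 Introduction

In this paper, we ask how precisely the winner's curse can be corrected. An analyst ranks $p$ populations by noisy estimates, keeps the top $k$, and wants simultaneous lower confidence bounds for their means. Let $T$ be the largest estimation error among the selected populations, in units of the standard error. A common critical value gives coverage exactly when it is at least $T$, and an oracle who knew the differences in means could use a quantile of $T$. Petrou-Zeniou and Shaikh (2024) bound those differences in a first step and then take the worst case. Their critical value can exceed $T$ by an arbitrarily large factor. Even a factor of two matters when the winner is an optimized policy, because the selection bias is then often as large as the gain being evaluated.

We show that, to first order, none of this excess is necessary, whatever the covariance matrix. We construct a critical value $\hat c$ that is valid in finite samples and, for fixed $k$ and large $T$, satisfies
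$$
T\;\le\;\hat c\;\le\;T+C\sqrt T\log T \tag{1}
$$
with high probability. The upper bound holds outside a set of sample sizes whose logarithmic measure may be made as small as desired. The constant depends only on $k$, that measure and the error probabilities. Thus $\hat c$ is both a valid critical value and a consistent estimator of the *realized* winner's curse, and no valid competitor improves on it to first order. The construction rests on a geometric fact about Gaussian vectors: the populations within $s$ of the top have the Gaussian width of a cap of height $s$ cut from a ball of radius about $T$. The height and width are observable, and they determine the radius.

Our results belong to the literature on selective inference. Projection (Berk et al., 2013) ignores the means. Locally simultaneous inference and the zoom correction (Zrnic and Fithian, 2024a,b), like the two-step method, discount only those populations that trail by several projection critical values. Conditional bounds (Lee et al., 2016; Andrews et al., 2024) differ from $T$ by a random factor. The recent cumulative-gap interval of Shi and Barber (2026) adapts, uniformly in $p$, to a fixed number of plausible winners. Randomized methods (Rasines and Young, 2023; Bakshi et al., 2026) change which population is selected. In optimization, Gupta et al. (2021) estimate the selection bias by perturbing the data, with guarantees that rely on stability or weak coupling of the problem. To our knowledge, no earlier valid bound has been shown to be first-order exact without restrictions on the covariance.

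Technically, the closest work concerns near-maxima of Gaussian fields. Ding et al. (2015) use a rotation of two independent copies to bound the width of a high level set of a centered field by the cap formula. Chatterjee et al. (2013) study this width for extremal fields. Ota (2026) allows a drift and bounds the size of the near-maximal set by the depth and the expected supremum of the centered field. We borrow the rotation from this literature, and the comparison of the data with an exchangeable copy from Besag and Clifford (1989). What is new is a pair of matching bounds in terms of the realized error, valid for every mean and covariance and at depths far below one standard error.

The results have limits. Coverage holds for every $k$, but first-order exactness requires $\log k$ to be small relative to $T^2$. Our numerical constants are conservative, so the gains arise when the bias is many standard errors. We do not know whether the remainder in (1) is the best possible.

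Section 2 introduces the model. Section 3 constructs the band, states the main results and gives extensions. Section 4 compares existing approaches and establishes limits that apply to every approach. Section 5 applies the results to the choice of high-opportunity neighborhoods. All proofs are in the appendices.

## 2 Setup and Notation

Let $J:=\{1,\dots,p\}$. We observe
$$
X\sim\mathcal N(\mu,\Sigma),
$$
where $\mu\in\mathbb R^p$ is unknown and $\Sigma$ is known and may be singular. The analyst fixes scales $\sigma_j>0$ with $\sigma_j^2\ge\Sigma_{jj}$. The scaled errors $\xi_j:=(X_j-\mu_j)/\sigma_j$ have a known covariance matrix $\Omega$ with $\Omega_{jj}\le1$.

Let $X_{(k)}$ be the $k$-th largest coordinate of $X$. The selected set is $\hat J_k:=\{j:X_j\ge X_{(k)}\}$. For a level $m\le X_{(1)}$ and a depth $s\ge0$, define
$$
N_s(m):=\{i\in J:X_i+s\sigma_i\ge m\},\qquad T_s:=\max\Big\{0,\max_{j\in N_s(X_{(k)})}\xi_j\Big\}.
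$$
We call $N_s(X_{(k)})$ the set of *near-selections*: the populations that would be selected if their own estimate rose by $s$ scale units. At depth zero, $T:=T_0$ is the realized winner's curse. The bounds $\mu_j\ge X_j-c\sigma_j$, with $c\ge0$, hold for all $j\in\hat J_k$ if and only if $c\ge T$.

Throughout, $\alpha,\beta\in(0,1/2]$ and $L:=\log\{k/(\alpha\beta)\}>1$. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi:=1-\Phi$. The letter $C$ denotes a universal constant whose value may change from line to line.

### 2.1 Review of Applications

**Winners and top quantiles.** These are the settings of Andrews et al. (2024) and Petrou-Zeniou and Shaikh (2024). We allow unequal variances, any correlation, and ties.

**Optimized policies.** Let $j$ index allocations, targeting rules or portfolios, and let $X_j$ be a linear estimate of the value of $j$. Here $k=1$, $p$ is often exponential in the number of underlying estimates, and $\Sigma$ is highly singular.

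**Cutoffs, other ranks and unknown rules.** Our band covers all $p$ means at once. It therefore remains valid after selection by a cutoff, by any set of ranks, or by a rule that the analyst does not know.

## 3 A Near-Selection Approach to Inference After Ranking

### 3.1 Construction

Let $Z$ be an independent copy of $\xi$. For a nonempty $S\subseteq J$, define its width as the median
$$
w(S):=\inf\Big\{x:P\big(\max_{i\in S}Z_i\le x\big)\ge\tfrac12\Big\}.
$$
This is a known, nonnegative and increasing function of $S$. Set
$$
W_s(m):=w(N_s(m)),\qquad r_s(x):=\frac{s^2+x^2}{2s}.
$$
A circular cap with height $s$ and half-chord $x$ has radius $r_s(x)$. For intuition, take independent errors and equal means. About $\exp(sT-s^2/2)$ populations then lie within $s$ of the winner. Hence $W_s^2\approx2sT-s^2$ and $r_s(W_s)\approx T$. We will show that the last relation is general.

To obtain finite-sample coverage, we add a margin to the width. For $s\in\mathcal S:=\{2^l:l\in\mathbb Z\}$ and integers $q\ge0$, let
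$$
z_{s,q}:=\sqrt{2\log\frac{12(1+|\log_2s|)^2(1+q)^2}{\alpha}},\qquad
\hat q_s(m):=\max\{q:q\le W_s(m)+1+4z_{s,q}\}.
$$
Our critical value is
$$
\hat c(m):=\min_{s\in\mathcal S}\,r_s\big(\hat q_s(m)+1\big).
$$

**Proposition 3.1.** *For all $\mu$ and $\Sigma$,*
$$
P\big(\mu_j\ge X_j-\sigma_j\hat c(X_j)\ \text{ for all }j\in J\big)\ge1-\alpha .
$$

The proof is in Appendix A. Since $\hat c(m)$ is nonincreasing in $m$, the largest critical value used for a selected population is $\hat c_k:=\hat c(X_{(k)})$. In particular, $P(\hat c_k\ge T)\ge1-\alpha$.

**Remark 3.1.** We have $r_s(W)\ge W$, with equality at $s=W$. At that depth, the method resembles locally simultaneous inference, which projects over a screened set. The gains come from much smaller depths, where the near-selections need not contain the best population or even most of the likely winners. ∎

### 3.2 First-Order Exactness

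We first show that $\hat c_k$ is at most the realized error of a near-selection, up to a remainder.

**Proposition 3.2.** *For all $\mu$, $\Sigma$ and $k$, with probability at least $1-\beta$, simultaneously for all $s>0$,*
$$
\hat c_k\le T_s+C\left(s+\sqrt{\frac{T_s\Lambda_s}{s}}+\frac{\Lambda_s}{s}\right),\qquad \Lambda_s:=L+\log(2+T_s+s+1/s).
$$

Together with Proposition 3.1, this gives $T_0\le\hat c_k\le(1+o(1))T_s$ whenever $\Lambda_s/T_s\ll s\ll T_s$. When $T_s$ is large, the depth may therefore tend to zero.

To compare $T_s$ with $T$, take a common scale $\sigma_j=\sigma$, such as the largest standard error. Write $X=\mu+\sigma\xi$, and let $\sigma$ vary with $\mu$ and $\Omega$ held fixed. For sample means, $\sigma\propto n^{-1/2}$. We write $T(\sigma)$ and $T_s(\sigma)$ when the noise level matters. The following is our main result.

**Proposition 3.3.** *Fix any $\mu$, $\Omega$, $k$ and $\eta\in(0,1]$, and let $A:=\sqrt{L/\eta}$. There is a function $\delta:(0,\infty)\to[0,1]$ with*
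$$
\int_0^\infty\delta(\sigma)\,\frac{d\sigma}{\sigma}\le\eta
$$
*such that, for every $\sigma>0$, with probability at least $1-\alpha-\beta-\delta(\sigma)$,*
$$
T\le\hat c_k\le T+C\big(\ell\sqrt{AT}+A\ell^2\big),\qquad \ell:=\log(2+T+A). \tag{2}
$$

The integral runs over all noise levels. Thus the sample sizes at which $\delta$ exceeds $\varepsilon$ have total measure at most $2\eta/\varepsilon$ under $dn/n$. For fixed $\alpha,\beta,\eta$, the remainder in (2) is $o(T)$ as $T\to\infty$, provided $\log k=o(T^2/\log^4T)$. The procedure does not use $k$, $\beta$ or $\eta$, and its coverage does not depend on $\delta$.

**Remark 3.2.** Let $\tilde c\ge0$ be any other common critical value with simultaneous coverage $1-\alpha$ on $\hat J_k$. Then $\tilde c\ge T$ with probability at least $1-\alpha$. The upper bound in (2) is increasing in $T$, so it holds with $\tilde c$ in place of $T$, at the cost of a further $\alpha$ in probability. This comparison includes procedures that know $\mu$. ∎

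At an exceptional noise level, a group with much larger errors is about to overtake the current leaders. The next result covers these levels as well.

**Proposition 3.4.** *Fix any $\mu$, $\Omega$, $k$, $\sigma>0$ and $h\in(0,1]$. With probability at least $1-\beta$, for every $t\ge T((1+h)\sigma)$,*
$$
\hat c_k\le t+C\left\{(t\Lambda/h)^{1/3}+(\Lambda/h)^{1/2}\right\},\qquad\Lambda:=L+\log(2+t+1/h).
$$

In particular, let $t$ be the $(1-\alpha)$-quantile of $T((1+h)\sigma)$. This is the oracle critical value at sample size $n/(1+h)^2$, and the bound holds for it with probability at least $1-\alpha-\beta$. The remainder is $o(t)$ whenever $h\gg\Lambda/t^2$. To first order, not knowing the means costs at most a vanishing fraction of the sample. Propositions 3.2–3.4 are proved in Appendix B.

### 3.3 Extensions

**Two-sided intervals.** Upper endpoints need no correction for $p$. Related asymmetric intervals for independent estimates appear in Benjamini et al. (2019).

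**Proposition 3.5.** *Let $z:=\bar\Phi^{-1}\{\alpha/(2k-1)\}$. For all $\mu$ and $\Sigma$, with probability at least $1-\alpha$, we have $\mu_j\le X_j+z\sigma_j$ for all $j\in\hat J_k$.*

Combining this with Proposition 3.1 gives a rectangular confidence set with coverage $1-2\alpha$.

**Outcomes other than the ranking variable.** Let $Y\in\mathbb R^p$ be jointly normal with $X$, with known covariance. Set $\zeta_j:=(Y_j-\mu_{Y,j})/\sigma_{Y,j}$, where $\sigma_{Y,j}>0$ is at least the standard deviation of $Y_j$. Let $w^\zeta$ be the width computed from $\zeta$, and define
$$
z_{s,q,q'}:=\sqrt{z_{s,q}^2+2\log\{4(1+q')^2\}}.
$$
Given $j$ and $s\in\mathcal S$, put $q=\hat q_s(X_j)$. Let $q'$ be the smallest nonnegative integer with $q'-2z_{s,q,q'}>w^\zeta(N_s(X_j))$, and put $y=\max\{s,\,q+1+2z_{s,q,q'}\}$. Define $\hat c^Y_j:=\inf_{s\in\mathcal S}q'r_s(y)/y$.

**Proposition 3.6.** *For all means and covariances, $P(|\zeta_j|\le\hat c^Y_j\text{ for all }j\in J)\ge1-2\alpha$.*

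This gives valid inference for arbitrary $(X,Y)$ and any set of ranks, which is the full normal model of Petrou-Zeniou and Shaikh (2024). Proposition 4.1 shows that exactness is impossible at this level of generality.

**Computation for large policy classes.** Suppose $k=1$ and the scale is common. We may replace $W_s(X_{(1)})$ by the median, over $Z$, of
$$
\min_{\lambda\ge0}\Big\{\max_{j\in J}(Z_j+\lambda X_j)-\lambda(X_{(1)}-s\sigma)\Big\}. \tag{3}
$$
Evaluating (3) requires only a one-dimensional convex search and repeated solution of the original selection problem with a perturbed objective. The resulting bound for the winner remains valid, and Propositions 3.3 and 3.4 continue to hold (Remark B.1).

## 4 Existing Approaches to Inference

### 4.1 Projection, Two-Step and Locally Simultaneous Approaches

Let $\Sigma=I_p$, $k=1$ and $b:=\bar\Phi^{-1}(1/p)\sim\sqrt{2\log p}$. Give $\lfloor p^\gamma\rfloor$ populations mean $b$ and the rest mean zero, where $\gamma\in(0,1)$. With probability tending to one, all near-selections at depth one lie in the leading group, so $T_1=T=(\sqrt\gamma+o_P(1))b$. By Proposition 3.2, $\hat c_1\le(1+o_P(1))T$.

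The projection critical value is $(1+o(1))b$. The range of the data is less than $3b$ with probability tending to one. The locally simultaneous screen, of radius about $4b$, therefore retains every population. The union-bound zoom correction returns the Bonferroni lower endpoint for the same reason (Zrnic and Fithian, 2024b, Section 4).

In the two-step method, the lower confidence limit for $\mu_i-\mu_j$ is $X_i-X_j-(2+o(1))b$. It is nonpositive for every $i$ whenever $X_j\ge-(1-\sqrt\gamma)b/2$, which holds for all but a vanishing fraction of $j$. The population with the largest simulated error thus counts as a possible winner, and the critical value is again $(1+o_P(1))b$. All four methods overcorrect by the factor $\gamma^{-1/2}$, which can be arbitrarily large.

### 4.2 Conditional and Cumulative-Gap Approaches

Let $\Sigma=I_p$ and $\mu=0$. The conditional lower bound subtracts the value $c$ solving $\bar\Phi(c)/\bar\Phi(c-X_{(1)}+X_{(2)})=\alpha$. Since $b(X_{(1)}-X_{(2)})$ converges in law to a standard exponential variable $E$, the ratio $c/T$ converges in law to $\log(1/\alpha)/E$. The correction has the right order but does not concentrate.

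The interval of Shi and Barber (2026) uses the Šidák radius for an estimated number of plausible winners. Unlike ours, it has practical constants for moderate $p$ and does not require known correlations. Its adaptivity guarantee concerns a fixed number of competitors. Its radius does not reflect correlation among them, as the width $w$ does.

### 4.3 Limits That Apply to Every Approach

Let $\hat\jmath$ denote the winner.

**Proposition 4.1.** *There are universal constants $c>0$ and $p_0$ such that the following hold for $p\ge p_0$, $b:=\bar\Phi^{-1}(1/p)$ and $\alpha<c$.*

1. *If $\Sigma=I_p$, then for every estimator $\hat\mu$ there is a $\mu$ with $P_\mu(|\hat\mu-\mu_{\hat\jmath}|\ge3b/8)\ge c$.*
2. *If $\Sigma=I_p$, then every upper bound for $\mu_{\hat\jmath}$ with coverage $1-\alpha$ at all $\mu$ is at least $3b/4$ with probability greater than $1/2$ at $\mu=0$.*
3. *There is a design with $p(p-1)$ populations and an outcome $Y\ne X$, with bounded variances, for which the following holds at the zero mean vector. The winner's error in $Y$ tends to zero in probability as $p\to\infty$. Yet every lower bound for $\mu_{Y,\hat\jmath}$ with coverage $1-\alpha$ at all means is at least $3b/4$ below its target with probability greater than $1/2$.*

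Part 1 shows that $\delta$ cannot be dropped from Proposition 3.3. Otherwise, for small $\alpha$ and $\beta$, the estimator $X_{\hat\jmath}-\hat c_1$ would have error $o(b)$ at every $\mu$ with probability above $1-c$. Part 2 shows that uniformly valid upper bounds cannot be first-order exact. Part 3 shows that for general outcomes the oracle cannot be matched even up to a constant factor. The proof is in Appendix C.

## 5 Application: Lists of High-Opportunity Neighborhoods

Bergman et al. (2024) designate roughly the top third of Seattle tracts as high-opportunity areas. Petrou-Zeniou and Shaikh (2024) find that little can be said about individual selected tracts, and they suggest that aggregation may be needed. We describe what our theory gives for the aggregate. We do not reanalyze the data.

Let $U\sim\mathcal N(\vartheta,\Gamma)$ be the mobility estimates for $d$ tracts, with arbitrary spatial correlation and $\|\Gamma\|_{\mathrm{op}}=\tau^2$. Let $J$ be any family of admissible lists of $g=\lceil d/3\rceil$ tracts. It may encode budget, contiguity or geographic balance constraints. Let $X_j$ be the average of $U$ over list $j$, and suppose the planner chooses the list with the highest average.

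We may take $\sigma=\tau/\sqrt g$. Since $p\le2^d$, a union bound gives $T\le2\sqrt d$ with probability at least $1-e^{-d}$. Fix $\alpha$, $\beta$ and $\eta$. The bound $X_{\hat\jmath}-\sigma\hat c_1$ is valid at every noise level. By Propositions 3.3 and 3.5, with probability at least $1-2\alpha-\beta-\delta(\sigma)-e^{-d}$, it lies within
$$
O\big(\tau\,d^{-1/4}\log d\big)
$$
of the true average mobility of the chosen list. The bound is therefore consistent as the number of tracts grows, although each tract's estimate remains noisy. By contrast, if $\Gamma=\tau^2I_d$ and all lists are admissible, projection subtracts about $1.09\tau$ regardless of the actual bias.

## Appendix A: Finite-Sample Validity and Proofs

We use the Gaussian isoperimetric inequality (Sudakov and Tsirelson, 1974; Borell, 1975). If $g$ is a standard normal vector, $D$ is a closed set and $r\ge0$, then
$$
P(\operatorname{dist}(g,D)\le r)\ge\Phi\big(\Phi^{-1}(P(g\in D))+r\big). \tag{4}
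$$
It implies that, if $\zeta$ is a centered normal vector with variances at most one, then
$$
P\big(\max_{i\in S}\zeta_i>w^\zeta(S)+z\big)\le\bar\Phi(z)\qquad(z>0). \tag{5}
$$

We also use rotations. Let $G$ and $H$ be independent copies of a centered normal vector. For $\theta\in(0,\pi/2]$, set
$$
G':=G\cos\theta+H\sin\theta,\qquad H':=-G\sin\theta+H\cos\theta. \tag{6}
$$
Then $(G',H')$ has the same law as $(G,H)$, and
$$
G=G'\cos\theta-H'\sin\theta,\qquad H=G'\sin\theta+H'\cos\theta. \tag{7}
$$
With $\rho:=\cos\theta\ge0$, the pair $(G,G')$ has the law of
$$
\big(\sqrt\rho\,G_0+\sqrt{1-\rho}\,G_1,\ \sqrt\rho\,G_0+\sqrt{1-\rho}\,G_2\big), \tag{8}
$$
where $G_0,G_1,G_2$ are independent copies of $G$. Hence $G$ and $G'$ may be taken conditionally i.i.d.

The first lemma says that a large error forces a wide set of near-selections.

**Lemma A.1.** *Let $(\xi,\zeta)$ be centered and jointly normal, with $\zeta\in\mathbb R^p$ and all variances at most one. Fix $\theta\in(0,\pi/2]$, $z>0$, $s>0$ and $a,b\in\mathbb R$ with*
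$$
b(1-\cos\theta)+z\sin\theta\le s. \tag{9}
$$
*With probability at least $1-6\bar\Phi(z)$, every $j$ with $\xi_j\le b$ and $\zeta_j\ge a$ satisfies*
$$
w^\zeta(N_s(X_j))\ge a\sin\theta-2z .
$$

*Proof.* Let $G=(\xi,\zeta)$, and write $X_j(G):=\mu_j+\sigma_j\xi_j$. Suppose some $j$ has $\xi_j\le b$ and $\zeta_j\ge a$. Let $\iota(G)$ maximize $X_j(G)$ among such $j$, with ties broken by index, and let $M(G)$ be the maximum. Put
$$
S(G):=\{i:X_i(G)+s\sigma_i\ge M(G)\}.
$$
Let $B$ be the set of values of $G$ for which such a $j$ exists and $w^\zeta(S(G))<a\sin\theta-2z$. Every such $j$ has $N_s(X_j)\supseteq S(G)$, so the conclusion holds whenever $G\notin B$. It remains to bound $p_B:=P(G\in B)$.

Let $H=(Z,V)$ be an independent copy of $G$, and define $G'=(\xi',\zeta')$ and $H'=(Z',V')$ by (6). By (8) and Jensen's inequality, $P(G\in B,\,G'\in B)\ge p_B^2$. By exchangeability, the event
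$$
E:=\{G\in B,\ G'\in B,\ M(G')\ge M(G)\}
$$
has probability at least $p_B^2/2$.

On $E$, put $i:=\iota(G')$, and suppose that $Z'_i\le z$ and $V'_i\ge-z$. By (7) and (9),
$$
\xi'_i-\xi_i=(1-\cos\theta)\xi'_i+Z'_i\sin\theta\le s .
$$
Thus $X_i(G)+s\sigma_i\ge M(G')\ge M(G)$, that is, $i\in S(G)$. Also by (7),
$$
V_i=\zeta'_i\sin\theta+V'_i\cos\theta\ge a\sin\theta-z>w^\zeta(S(G))+z .
$$
Therefore $E$ is contained in the union of the three events
$$
\{G'\in B,\ Z'_{\iota(G')}>z\},\qquad\{G'\in B,\ V'_{\iota(G')}<-z\},
$$
$$
\Big\{G\in B,\ \max_{i\in S(G)}V_i>w^\zeta(S(G))+z\Big\}.
$$
Each of the first two has probability at most $p_B\bar\Phi(z)$, because $H'$ is independent of $G'$. So does the third, by (5) and the independence of $H$ and $G$. Hence $p_B^2/2\le3p_B\bar\Phi(z)$. ∎

We choose the angle as follows. Given $s,z>0$ and $x\ge0$, let
$$
y:=\max\{s,x+2z\},\qquad\tan(\theta/2):=s/y. \tag{10}
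$$
Then $\theta\in(0,\pi/2]$, $\sin\theta=y/r_s(y)$ and $1-\cos\theta=s/r_s(y)$. Since $y(y-2z)\ge x^2$,
$$
r_s(x)(1-\cos\theta)+z\sin\theta=s\,\frac{s^2+x^2+2zy}{s^2+y^2}\le s .
$$
Thus (9) holds with $b=r_s(x)$.

**Proof of Proposition 3.1.** Fix $s\in\mathcal S$ and an integer $q\ge0$. Apply Lemma A.1 with $\zeta=\xi$, $z=z_{s,q}$, $a=r_s(q)$, $b=r_s(q+1)$, and the angle (10) for $x=q+1$.

If $y=s$, then $a\sin\theta=r_s(q)\ge q$. Otherwise $y=q+1+2z$, and
$$
a\sin\theta=y\,\frac{s^2+q^2}{s^2+y^2}\ge\frac{q^2}{y}\ge2q-y=q-1-2z .
$$
Hence, except with probability $6\bar\Phi(z_{s,q})$,
$$
r_s(q)\le\xi_j\le r_s(q+1)\quad\Longrightarrow\quad q\le W_s(X_j)+1+4z_{s,q}\qquad\text{for all }j. \tag{11}
$$
Using $\bar\Phi(z)\le e^{-z^2/2}/2$, the failure probabilities sum to at most
$$
\sum_{s,q}3e^{-z_{s,q}^2/2}=\frac\alpha4\Big(\frac{\pi^2}3-1\Big)\frac{\pi^2}6<\alpha. \tag{12}
$$
Suppose (11) holds for all $s$ and $q$, and fix $j$ and $s$. Either $\xi_j<r_s(0)$, or $\xi_j\in[r_s(q),r_s(q+1))$ for some $q$, in which case (11) gives $q\le\hat q_s(X_j)$. In both cases $\xi_j\le r_s(\hat q_s(X_j)+1)$. Minimizing over $s$ completes the proof. ∎

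## Appendix B: First-Order Exactness and Proofs

The next lemma is a converse to Lemma A.1.

**Lemma B.1.** *Fix $s,z>0$ and $q\ge2s$, and let $t:=(q^2-s^2)/(2s)$. With probability at least $1-2k\bar\Phi(z)$, the inequality $T_s\le t$ implies $W_s(X_{(k)})\le q+2z$.*

*Proof.* Let $\tan(\theta/2)=s/q$. Direct calculation gives
$$
\cos\theta\ge3/5,\qquad s+(1-\cos\theta)t=q\sin\theta,\qquad t\tan\theta=q. \tag{13}
$$
Rotate $(\xi,Z)$ to $(\xi',Z')$ as in (6). Set $X'_j:=\mu_j+\sigma_j\xi'_j$ and $\kappa:=2z\sin(\theta/2)$. Let $M'$ be the $k$-th largest of the numbers $X'_j-\kappa\sigma_j$. Let $I'$ contain the indices of the $k-1$ largest, with ties broken by index.

We first show that
$$
P(M'>X_{(k)})\le\bar\Phi(z). \tag{14}
$$
Use the representation (8) and condition on $G_0$. Write $G_1=Kg$ and $G_2=Kg'$, where $KK^\top=\Omega$ and $g,g'$ are independent standard normal vectors. The rows of $K$ have norm at most one. Then $X_{(k)}=\psi(g)$ and $M'=\psi_\kappa(g')$ for continuous functions $\psi$ and $\psi_\kappa$.

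Moving $g$ by at most $\sqrt2z$ moves each $X_j$ by at most $\sqrt{2(1-\cos\theta)}\,z\sigma_j=\kappa\sigma_j$. Hence $\psi_\kappa\le m$ at every point within distance $\sqrt2z$ of $\{\psi\le m\}$. Let $F$ be the distribution function of $\psi(g)$. By (4),
$$
P(\psi_\kappa(g')>m)\le\bar\Phi\big(\Phi^{-1}(F(m))+\sqrt2z\big).
$$
Now take $m=\psi(g)$. The variable $\Phi^{-1}(F(\psi(g)))$ stochastically dominates a standard normal variable $g_0$. The probability in (14) is therefore at most $\mathbb E\,\bar\Phi(g_0+\sqrt2z)=\bar\Phi(z)$, as claimed.

Let $E$ be the event that $M'\le X_{(k)}$ and $Z'_j\le z$ for all $j\in I'$. The set $I'$ is a function of $\xi'$, which is independent of $Z'$. Thus $P(E^c)\le k\bar\Phi(z)$.

Suppose that $E$ occurs and $T_s\le t$, and take $j\in N_s(X_{(k)})$. If $j\notin I'$, then
$$
X'_j\le M'+\kappa\sigma_j\le X_j+(s+\kappa)\sigma_j .
$$
By (6) and (13),
$$
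Z_j=\frac{\xi'_j-\xi_j+(1-\cos\theta)\xi_j}{\sin\theta}\le q+\frac{z}{\cos(\theta/2)}\le q+2z .
$$
If $j\in I'$, then (6) and (13) give
$$
Z_j=\frac{Z'_j}{\cos\theta}+\xi_j\tan\theta\le q+2z .
$$
By Markov's inequality, $P(E\mid\xi)\ge1/2$ with probability at least $1-2k\bar\Phi(z)$. For any such $\xi$ with $T_s\le t$, the conditional median of $\max_{j\in N_s(X_{(k)})}Z_j$ is at most $q+2z$. ∎

**Proof of Proposition 3.2.** Apply Lemma B.1 to every $s\in\mathcal S$ and every integer $q\ge2s$, with
$$
z=z'_{s,q}:=\sqrt{2\log\{4k(1+|\log_2s|)^2(1+q)^2/\beta\}} .
$$
As in (12), all the conclusions hold together with probability at least $1-\beta$. We work on that event.

Fix $s\in\mathcal S$, and set $u:=\sqrt{5s^2+2sT_s}$ and $q:=\lceil u\rceil$. Then $q\ge2s$ and $(q^2-s^2)/(2s)\ge T_s$. Also $u\le3s+T_s$, so $z'_{s,q}\le C\sqrt{\Lambda_s}$. Lemma B.1 gives $W_s(X_{(k)})\le u+C\sqrt{\Lambda_s}$.

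By its definition, $\hat q:=\hat q_s(X_{(k)})$ then satisfies
$$
\hat q\le u+C\sqrt{\Lambda_s}+C\sqrt{\log(1+\hat q)} .
$$
The last term is at most $\hat q/2+C$, so $\hat q\le2u+C\sqrt{\Lambda_s}$ and $\log(1+\hat q)\le C\Lambda_s$. Substituting back gives $\hat q+1\le u+C\sqrt{\Lambda_s}$. Since $r_s(u)=T_s+3s$,
$$
\hat c_k\le r_s\big(u+C\sqrt{\Lambda_s}\big)\le T_s+3s+C\,\frac{u\sqrt{\Lambda_s}}{s}+C\,\frac{\Lambda_s}{s}.
$$
The claim for $s\in\mathcal S$ follows from $u/s\le\sqrt5+\sqrt{2T_s/s}$ and $\sqrt{\Lambda_s}\le s+\Lambda_s/s$. For general $s>0$, apply it to the element of $\mathcal S$ in $(s/2,s]$ and use that $T_s$ is nondecreasing in $s$. ∎

In the rest of this appendix the scale is common.

**Lemma B.2.** *For every realization of $\xi$, every $s\ge0$ and all $h,\sigma>0$,*
$$
T_s(\sigma)\le T((1+h)\sigma)+s/h .
$$
*In particular, $T(\sigma)$ is nondecreasing in $\sigma$.*

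*Proof.* Put $\sigma':=(1+h)\sigma$. Suppose that $j$ is a near-selection at depth $s$ and noise level $\sigma$, and that $\xi_j>T(\sigma')+s/h$. Then $j$ is not selected at level $\sigma'$. Each of the at least $k$ populations $i$ selected at that level has $X_i(\sigma')>X_j(\sigma')$ and $\xi_j-\xi_i>s/h$. Hence
$$
X_i(\sigma)-X_j(\sigma)=X_i(\sigma')-X_j(\sigma')+h\sigma(\xi_j-\xi_i)>s\sigma .
$$
Thus $k$ populations have $X_i(\sigma)>X_{(k)}(\sigma)$, which is impossible. ∎

**Proof of Proposition 3.3.** For $i=1,2,\dots$, define
$$
t_i:=Ai^2,\qquad h_i:=\frac{\eta}{4i\log^2(i+1)},\qquad s_i:=\frac{L}{A\log(i+1)} .
$$
Then $\sum_ih_i\le\eta$ and $s_i/h_i=4Ai\log(i+1)$.

For a given $\xi$, let $x_i:=\sup\{x\in\mathbb R:T(e^x)\le t_i\}$. Let $\mathcal E(\xi)$ be the union of the intervals $[x_i-h_i,x_i]$ over those $i$ for which $x_i$ is finite. This set has Lebesgue measure at most $\eta$. Define $\delta(\sigma):=P(\log\sigma\in\mathcal E(\xi))$. Tonelli's theorem gives $\int\delta(\sigma)\,d\sigma/\sigma\le\eta$.

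Fix $\sigma$. Suppose that $\log\sigma\notin\mathcal E(\xi)$ and that the events of Propositions 3.1 and 3.2 occur. This has probability at least $1-\alpha-\beta-\delta(\sigma)$, and the lower bound in (2) holds.

Let $i$ be the smallest index with $T=T(\sigma)\le t_i$. Since $A\ge1$,
$$
Ai\le A+\sqrt{AT},\qquad t_i\le T+2Ai,\qquad\log(i+1)\le C\ell. \tag{15}
$$
We have $\log\sigma\le x_i$ and $\log\sigma\notin\mathcal E(\xi)$, so $\log\sigma+h_i<x_i$. By monotonicity, $T(e^{h_i}\sigma)\le t_i$. Lemma B.2, with $s=s_i$ and $h=e^{h_i}-1\ge h_i$, gives
$$
T_s\le t_i+4Ai\log(i+1)\le\min\{T+CAi\ell,\ 5Ai^2\}.
$$
Since $1<L\le A^2$, we have $s\le CA$ and $1/s\le Ai$. Therefore $\Lambda_s\le L+\log(CAi^2)\le CL\ell$. It follows that
$$
\Lambda_s/s\le CA\ell^2,\qquad\sqrt{T_s\Lambda_s/s}\le CAi\ell .
$$
Proposition 3.2 now gives $\hat c_k\le T+C(Ai\ell+A\ell^2)$, and (15) yields (2). ∎

**Proof of Proposition 3.4.** On the event of Proposition 3.2, take
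$$
s:=\max\{(t\Lambda)^{1/3}h^{2/3},\ (\Lambda h)^{1/2}\},\qquad D:=(t\Lambda/h)^{1/3}+(\Lambda/h)^{1/2}.
$$
Lemma B.2 gives $T_s\le t+s/h$. Since $\sqrt h\le s\le C(t+\Lambda)$, we have $\Lambda_s\le C\Lambda$. Moreover,
$$
s\le s/h\le D,\qquad\Lambda/s\le D,\qquad\sqrt{T_s\Lambda/s}\le\sqrt{t\Lambda/s}+\sqrt{\Lambda/h}\le D .
$$
Substituting these bounds in Proposition 3.2 proves the claim. ∎

**Remark B.1.** By linear programming duality, (3) is the maximum of $v^\top Z$ over probability vectors $v$ with $v^\top X\ge X_{(1)}-s\sigma$. It is at least $\max_{j\in N_s(X_{(1)})}Z_j$, so validity is preserved. Redefine $T_s$ as the positive part of the maximum of $v^\top\xi$ over these $v$.

For $k=1$, the set $I'$ in Lemma B.1 is empty. On $E$ we have $X'_j\le X_{(1)}+\kappa\sigma$ for every $j$, so the same bound holds for $v^\top X'$, and the proof is unchanged. Lemma B.2 also holds, because
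$$
v^\top X(\sigma)+h\sigma\,v^\top\xi\le X_{(1)}(\sigma')\le X_{(1)}(\sigma)+h\sigma T(\sigma').
$$
The proofs of Propositions 3.2–3.4 use nothing else about $T_s$, apart from its monotonicity in $s$. ∎

## Appendix C: Proofs of the Remaining Results

**Proof of Proposition 3.5.** Fix $\varepsilon\in(k\bar\Phi(z),1)$, and let $m$ be the lower $\varepsilon$-quantile of $X_{(k)}$. Thus $P(X_{(k)}<m)\le\varepsilon\le P(X_{(k)}\le m)$.

Let $J^+:=\{j:\mu_j>m+z\sigma_j\}$. If $J^+$ had $k$ or more elements, a union bound over $k$ of them would give $P(X_{(k)}\le m)\le k\bar\Phi(z)<\varepsilon$. Hence $|J^+|\le k-1$.

When $X_{(k)}\ge m$, any $j\in\hat J_k$ with $\xi_j<-z$ belongs to $J^+$. The failure probability is therefore at most $\varepsilon+(k-1)\bar\Phi(z)$. Let $\varepsilon\downarrow k\bar\Phi(z)$. ∎

**Proof of Proposition 3.6.** For each triple $(s,q,q')$, apply Lemma A.1 to both $\zeta$ and $-\zeta$. Use $z=z_{s,q,q'}$, $b=r_s(q+1)$, the angle (10) for $x=q+1$, and $a=q'/\sin\theta=q'r_s(y)/y$. By (12), the failure probabilities sum to at most
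$$
2\alpha\sum_{q'\ge0}\frac1{4(1+q')^2}<\alpha .
$$
Intersect the resulting event with that of Proposition 3.1. For the integers $q$ and $q'$ chosen for $j$ and $s$, we then have $\xi_j\le b$. If also $|\zeta_j|\ge a$, the lemma gives $w^\zeta(N_s(X_j))\ge q'-2z_{s,q,q'}$, contrary to the choice of $q'$. ∎

The last lemma is a sparse mixture argument of the kind used by Ingster (1997).

**Lemma C.1.** *Under $P_\nu$, let $U\sim\mathcal N(\nu,I_p)$, and let $i_1,i_2$ index its largest and second largest coordinates. Put $b:=\bar\Phi^{-1}(1/p)$ and $a:=3b/4$. There are universal constants $c\in(0,1/2)$ and $p_0$ such that, if $p\ge p_0$ and $P_0(U\in D)\ge1/2$, then some $\nu\in\{0,a\}^p$ satisfies*
$$
P_\nu(U\in D,\ \nu_{i_1}=a,\ \nu_{i_2}=0)\ge c .
$$

*Proof.* Draw the $\nu_j$ independently, equal to $a$ with probability $\varepsilon:=e^{-ab+a^2/2}$ and to zero otherwise. Take $p$ large enough that $\varepsilon\le1/2$. Put
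$$
\lambda_j:=\varepsilon e^{aU_j-a^2/2}=e^{a(U_j-b)} .
$$
The average over $\nu$ of the probability in the lemma is
$$
\mathbb E_0\Big[\mathbb 1\{U\in D\}\,\lambda_{i_1}(1-\varepsilon)\prod_{j\ne i_1,i_2}(1-\varepsilon+\lambda_j)\Big]. \tag{16}
$$

Let $u_j:=\min\{\lambda_j,1\}-\varepsilon\ge-1/2$. Then $\log(1-\varepsilon+\lambda_j)\ge u_j-u_j^2$. We have $\mathbb E_0\lambda_j=\varepsilon$ and $\varphi(b)/b\le C/p$. The inequality $\bar\Phi(x)\le\varphi(x)/x$ gives
$$
|\mathbb E_0u_j|\le\varepsilon\bar\Phi(b-a)\le\frac{\varphi(b)}{b-a}\le\frac Cp ,
$$
$$
\mathbb E_0u_j^2\le\bar\Phi(b)+\varepsilon^2e^{a^2}\bar\Phi(2a-b)+\varepsilon^2\le\frac1p+\frac{\varphi(b)}{2a-b}+e^{-15b^2/16}\le\frac Cp .
$$
Hence $\mathbb E_0\big|\sum_j(u_j-u_j^2)\big|\le C$. In addition, $b(U_{i_1}-b)$ converges in law under $P_0$ to a Gumbel variable. There is thus a universal $K$ such that, for large $p$, with $P_0$-probability at least $3/4$,
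$$
|b(U_{i_1}-b)|\le K\qquad\text{and}\qquad\prod_{j}(1-\varepsilon+\lambda_j)\ge e^{-K}.
$$
On this event, $\lambda_{i_1}\ge e^{-K}$ and every $\lambda_j\le e^K$. The event meets $\{U\in D\}$ with probability at least $1/4$. Therefore (16) is at least
$$
c:=\frac{e^{-2K}}{8(1+e^K)^2},
$$
and some $\nu$ attains at least the average. ∎

**Proof of Proposition 4.1.** For parts 1 and 2, take $U=X$ in Lemma C.1.

For part 1, let $D$ be the set on which $\hat\mu<a/2$. If $P_0(U\in D)<1/2$, the claim holds at $\mu=0$. Otherwise it holds at the $\nu$ supplied by the lemma.

For part 2, let $D$ be the set on which the upper bound is less than $a$. If $P_0(U\in D)\ge1/2$, the lemma gives a mean vector at which the bound fails with probability at least $c>\alpha$, a contradiction.

For part 3, index the populations by ordered pairs $(i,j)$ with $i\ne j$, and set
$$
X_{(i,j)}:=2U_i+U_j,\qquad Y_{(i,j)}:=U_j-U_i .
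$$
The winner is $(i_1,i_2)$, and its target is $\nu_{i_2}-\nu_{i_1}$. At $\nu=0$, the target is zero and the error $U_{i_2}-U_{i_1}$ tends to zero in probability. Let $D$ be the set of values of $U$ on which the lower bound exceeds $-a$. If $P_0(U\in D)\ge1/2$, the lemma gives a $\nu$ at which, with probability at least $c>\alpha$, the target equals $-a$ and the bound exceeds it. This contradicts coverage, so the bound is at most $-a$ with $P_0$-probability greater than $1/2$. ∎
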